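\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\To}{\Rrightarrow}
\newcommand{\ibox}{\boxplus}
\newcommand{\idia}{\Diamond}
\newcommand{\inqal}{\textsf{InqAL}}
\newcommand{\sfcl}{\textsf{SFCL}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Res}{\mathrm{Res}}
\renewcommand{\phi}{\varphi}

\title{Inquisitive Action Logic for Coalitions}
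\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inquisitive action logic, \inqal, describes what individual agents can force, enable and determine in a concurrent game. Its completeness and decidability rest on a representation theorem for the actual effectivity functions of individuals. We determine how far these results extend to coalitions.

For any family of coalitions, representability has a first-order characterization, and the logic has a finite schematic axiomatization, exactly when the family is \emph{laminar}. Representability and the logic are decidable exactly when the family is \emph{$\beta$-acyclic}. In particular, with all coalitions and at least three agents, both are undecidable, and so is socially friendly coalition logic. Nevertheless, we give a strongly complete axiomatization of the logic of all coalitions, for any number of agents, using one additional rule that names actions.
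\end{abstract}

\section{Introduction}

Modal logics of action usually describe a game through the powers it gives to its players. A basic question is then which assignments of powers come from a game. For powers to force a proposition, the answer is the representation theorem behind coalition logic \cite{Pauly,GJT}. A finer description records, for each action, the exact set of outcomes that it leaves open. These \emph{actual effectivity functions} are needed to say what an agent enables or determines. They underlie the socially friendly coalition logic \sfcl\ of Goranko and Enqvist \cite{GE} and Ciardelli's inquisitive action logic \inqal\ \cite{C26}.

Determination is often a matter for groups. Imagine three neighbors, any two of whom share a fence. Each buys a can of paint, and each fence is painted with a mixture of the cans bought on its two sides. Nobody determines the color of a fence alone, but each pair determines the color of its own fence. To say this, we need modalities for three coalitions that overlap in a cycle. Such cycles will turn out to be the only obstacle to decidability.

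Actual effectivity functions were characterized for two individual players by van Benthem, Bezhanishvili and Enqvist \cite{BBE}, and for any number of individuals by Ciardelli \cite{C26}. Ciardelli used his theorem to prove weak completeness and decidability of \inqal, and left open both the extension to coalitions and strong completeness. Chen, Ju and \AA gotnes \cite{CJA1} treated all coalitions of two agents, and showed that their conditions are insufficient for three. In \cite{CJA2} they give, for any number of agents, a characterization by abstract presentations, and one by profiles of powers when independence of agents is dropped. They also report that completeness for \sfcl\ is settled for two agents and open in general.

We consider an arbitrary family $\CC$ of coalitions, and obtain three results.
\begin{itemize}
\item Four simple conditions characterize the actual effectivity functions of $\CC$, and finitely many schemata axiomatize its logic, when any two coalitions in $\CC$ are nested or disjoint. For every other family, there is no first-order characterization and no finite schematic axiomatization (Theorems \ref{thm:laminar}, \ref{thm:nofo} and \ref{thm:finite}).
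\item Representability of finite systems of powers is decidable, and the logic is decidable and has the finite model property, when $\CC$ is $\beta$-acyclic. For every other family, all three properties fail (Theorem \ref{thm:dichotomy}).
\item The logic of all coalitions has a strongly complete calculus with one non-standard rule (Theorem \ref{thm:full}).
\end{itemize}

The negative results have precedents. Group STIT logic is undecidable and not finitely axiomatizable for three agents \cite{HS}, and Schwarzentruber \cite{Sch} obtained decidable fragments by restricting its coalitions. For products of three modal logics, even recognizing the finite frames can be undecidable \cite{HHK}. Our extra rule belongs to the tradition of Gabbay's irreflexivity rule \cite{Gabbay}, the pasting rules of hybrid logic \cite{BtC}, and rectangular density \cite{Venema}.

Section 2 contains the representation theorems, and Section 3 introduces the logic. Sections 4 and 5 deal with decidability and axiomatization. Section 6 draws the consequences for \sfcl, and Section 7 concludes.

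\section{Characterizing actual effectivity functions of coalitions}

Fix a set $\A$ of $k\ge1$ agents. A \emph{coalition} is a subset of $\A$. A \emph{family} is a set of coalitions that contains $\emptyset$ and $\A$.\footnote{Including these two is harmless. If $O$ is the set of possible outcomes, their actual powers must be $O$ and the singletons of $O$, respectively.}

\begin{definition}
A \emph{game} $G$ over a set $U$ consists of non-empty sets $X_a$ of actions, for $a\in\A$, and a map $g:X_\A\to U$, where $X_C=\prod_{a\in C}X_a$. It is \emph{finite} if each $X_a$ is. Elements of $X_C$ are \emph{joint actions} of $C$, and elements of $X_\A$ are \emph{profiles}. For a joint action $x$ of $C$, or of a larger coalition, put
\[
O_C(x)=\{g(y)\mid y\in X_\A,\ y|C=x|C\},\qquad \Sigma^G_C=\{O_C(x)\mid x\in X_C\}.
\]
A \emph{system} over $U$, for a family $\CC$, is a tuple $E=(\Sigma_C)_{C\in\CC}$ of sets of non-empty subsets of $U$, called \emph{neighborhoods}. It is \emph{finite} if $U$ is. It is \emph{representable} if some game $G$ has $\Sigma^G_C=\Sigma_C$ for all $C\in\CC$.
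\end{definition}

A \emph{concurrent game structure} on a set $W$ of worlds assigns to each world a game over $W$, and a \emph{neighborhood frame} assigns to each world a system over $W$. A frame therefore consists of the actual effectivity functions of a concurrent game structure just in case each of its systems is representable.

\subsection{Charts}

We start with a tool for building games. It is in the spirit of the abstract presentations of \cite{CJA2}, and the use of a group in the proof is taken from \cite{C26}. We need a version that works for a restricted family and preserves finiteness.

\begin{definition}
A \emph{chart} on a family $\HH$ consists of a non-empty set $T$, a map $o:T\to U$, and equivalence relations $\sim_C$ on $T$ for $C\in\HH$. With all coalitions ranging over $\HH$, we require:
\begin{itemize}
\item $\sim_\emptyset$ is total, $\sim_\A$ is the identity, and $\sim_D$ refines $\sim_C$ whenever $C\subseteq D$.
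\item \emph{Gluing at each $D$.} Suppose points $t_C$, for $C\subsetneq D$, are \emph{coherent}: $t_B\sim_B t_C$ whenever $B\subseteq C\subsetneq D$. Then some $t$ satisfies $t\sim_C t_C$ for all $C\subsetneq D$.
\end{itemize}
The chart \emph{presents} a system for $\CC\subseteq\HH$ if $\Sigma_C=\{o[K]\mid K\in T/{\sim_C}\}$ for each $C\in\CC$.
\end{definition}

\begin{lemma}[Chart Lemma]\label{lem:chart}
Let $\HH\supseteq\CC$ be a family closed under intersection. A system for $\CC$ is representable if and only if some chart on $\HH$ presents it. A finite chart yields a finite game.
\end{lemma}

\begin{proof}
Given a game, take $T=X_\A$ and $o=g$, and let $\sim_C$ be agreement on $C$. If the points $t_C$ are coherent, then $t_B$ and $t_C$ both agree with $t_{B\cap C}$ on $B\cap C$. So the joint actions $t_C|C$ extend to a common profile, which proves gluing.

Conversely, take a chart. Equip $T$ with an abelian group structure and a well-ordering. Let $X_a=T^{\HH}$ for every agent. For $C\in\HH$ we define a point $\lambda_C(x)\in T$, depending only on $x|C$, by recursion on $|C|$, so that $\lambda_C(x)\sim_B\lambda_B(x)$ for $B\subseteq C$. Let $\lambda_\emptyset$ be any constant. For $C\neq\emptyset$, the set
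\[
Q_C(x)=\{t\mid t\sim_B\lambda_B(x)\text{ for all }B\in\HH\text{ with }B\subsetneq C\}
\]
is non-empty by gluing. Let $\lambda_C(x)$ be $\sum_{a\in C}x_a(C)$ if this sum lies in $Q_C(x)$, and $\min Q_C(x)$ otherwise. Put $g(x)=o(\lambda_\A(x))$.

We claim that for every coalition $B$ and every $x\in X_B$,
\begin{equation}\label{eq:chart}
\{\lambda_\A(y)\mid y|B=x\}=\{t\mid t\sim_C\lambda_C(x)\text{ for all }C\in\HH\text{ with }C\subseteq B\}.
\end{equation}
The inclusion $\subseteq$ holds by construction. Let $t$ belong to the right side. Each $C\in\HH$ with $C\not\subseteq B$ has a member outside $B$. We can therefore extend $x$ to a profile $y$ with $\sum_{a\in C}y_a(C)=t$ for all such $C$; different coalitions involve different coordinates. By induction on $|C|$ we get $\lambda_C(y)\sim_C t$ for all $C\in\HH$. Indeed, for $C\subseteq B$ this is assumed. For any other $C$, the induction hypothesis gives $t\in Q_C(y)$, so $\lambda_C(y)=t$. Taking $C=\A$ proves (\ref{eq:chart}).

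For $B\in\HH$, the right side of (\ref{eq:chart}) is the $\sim_B$-class of $\lambda_B(x)$. The case $B=\emptyset$ shows that $\lambda_\A$ is onto, so every $\sim_B$-class arises in this way. Hence the game represents the system.
\end{proof}

\subsection{Laminar families}

A family is \emph{laminar} if any two of its members are nested or disjoint.

\begin{theorem}\label{thm:laminar}
A system for a laminar family $\CC$ is representable if and only if it satisfies the following conditions, where all coalitions range over $\CC$.
\begin{enumerate}
\item[(a)] \emph{Extremes:} $\Sigma_\emptyset$ has exactly one member, and every member of $\Sigma_\A$ is a singleton.
\item[(b)] \emph{Coarsening:} if $C\subseteq D$, every member of $\Sigma_D$ is included in a member of $\Sigma_C$.
\item[(c)] \emph{Refinement:} if $C\subseteq D$, every member of $\Sigma_C$ is a union of members of $\Sigma_D$.
\item[(d)] \emph{Independence:} if $C_1,\dots,C_m\subseteq D$ are non-empty and pairwise disjoint, with $m\ge0$, and $s_i\in\Sigma_{C_i}$, then some member of $\Sigma_D$ is included in every $s_i$.
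\end{enumerate}
\end{theorem}

For the family consisting of $\emptyset$, $\A$ and the singletons, this is the representation theorem of \cite{C26}. For two agents every family is laminar, and we recover the theorem of \cite{CJA1} for standard games. Conditions (b) and (c) appear there as inclusion and decomposition.

\begin{proof}
In a game, (a) is clear. Conditions (b) and (c) hold since $O_C(x)$ is the union of the sets $O_D(y)$ with $y$ extending $x$. Condition (d) holds since joint actions of disjoint coalitions can be combined.

Assume (a)--(d). The \emph{children} of $D$ are the maximal non-empty members of $\CC$ properly included in $D$. They are pairwise disjoint, and every non-empty $C\ne\A$ is a child of some member. A \emph{$D$-thread} is a function $t$ choosing $t(C)\in\Sigma_C$ for each $C\subseteq D$ in $\CC$, so that $t(C)\subseteq t(B)$ whenever $B\subseteq C$. Its \emph{top} is $t(D)$. Threads for distinct children share only the argument $\emptyset$, where they agree by (a). So threads for the children of $D$, together with any $s\in\Sigma_D$ included in their tops, combine into a $D$-thread with top $s$. (If there are no children, use (b) to see that $s\subseteq t(\emptyset)$.) By (b) and induction, every $s\in\Sigma_D$ is the top of a $D$-thread.

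Next, let $t$ be a $C$-thread and $u\in t(C)$. We claim that $t$ extends to an $\A$-thread with top $\{u\}$. If $C=\A$, this holds by (a). If $C=\emptyset$, then $\{u\}\in\Sigma_\A$ by (a) and (c), and any thread with this top will do. Otherwise $C$ is a child of some $D$. By (c), choose $s\in\Sigma_D$ with $u\in s\subseteq t(C)$. By (b), choose for the other children of $D$ threads whose tops include $s$. This extends $t$ to a $D$-thread whose top contains $u$, and we repeat until we reach $\A$.

Let $T$ be the set of $\A$-threads, and let $o(t)$ be the element of the top of $t$. Let $t\sim_C t'$ if $t$ and $t'$ agree on all $B\subseteq C$. By the claim, $T\neq\emptyset$, the $\sim_C$-classes correspond to the $C$-threads, and $o$ maps each class onto the top of its thread. Coherent points below $D$ give threads for the children of $D$. By (d) these extend to a $D$-thread, and by the claim to an $\A$-thread. Thus gluing holds. A laminar family is closed under intersection, so Lemma \ref{lem:chart} applies.
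\end{proof}

Conditions (a)--(d) are first-order in the two-sorted language of outcomes and neighborhoods, with membership and a predicate for each $\Sigma_C$. We now show that no other family admits such a characterization.

Suppose $C,D\in\CC$ overlap and are incomparable. Fix $a\in C\setminus D$, $b\in C\cap D$ and $c\in D\setminus C$. Given sets $\PP,\QQ,\RR$ of non-empty subsets of $U$, define a system $E(\PP,\QQ,\RR)$ as follows:
\[
\begin{array}{c|ccccc}
B\cap\{a,b,c\}&\text{omits }b&\{b\}&\{a,b\}&\{b,c\}&\{a,b,c\}\\\hline
\Sigma_B&\{U\}&\RR&\PP&\QQ&\{\{u\}\mid u\in U\}
\end{array}
\]
An \emph{arena} is a pair $(\UU,\VV)$ of non-empty sets $\UU\subseteq\PP$ and $\VV\subseteq\QQ$ such that $\bigcup\UU=\bigcup\VV$ and every member of $\UU$ meets every member of $\VV$.

\begin{lemma}[Arena Lemma]\label{lem:arena}~
\begin{enumerate}
\item[(i)] If $E(\PP,\QQ,\RR)$ is representable, every $s\in\PP$ lies in the left component of an arena.
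\item[(ii)] Suppose $\bigcup\RR=U\ne\emptyset$. Suppose also that there is a set of arenas whose left components cover $\PP$, whose right components cover $\QQ$, and whose sets $\bigcup\UU$ are exactly the members of $\RR$. Then $E(\PP,\QQ,\RR)$ is representable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $s=O_C(x)$ and $z=x|(C\cap D)$. Let $\UU$ and $\VV$ consist of the outcome sets of the extensions of $z$ to $C$ and to $D$, respectively. Both have union $O_{C\cap D}(z)$, and an extension to $C$ is compatible with any extension to $D$.

(ii) Give all agents other than $a,b,c$ a single action. For these three agents, we build a chart on $\{\emptyset,\{b\},\{a,b\},\{b,c\},\{a,b,c\}\}$. Its points are the tuples $(\alpha,s,s',u)$, where $\alpha=(\UU,\VV)$ is one of the given arenas, $s\in\UU$, $s'\in\VV$ and $u\in s\cap s'$. The map $o$ returns $u$. The relations for $\{b\}$, $\{a,b\}$ and $\{b,c\}$ are agreement on $\alpha$, on $(\alpha,s)$ and on $(\alpha,s')$. The images of their classes are $\bigcup\UU$, $s$ and $s'$. Gluing at $\{a,b,c\}$ holds because $s\cap s'\ne\emptyset$, and it is trivial elsewhere. Take the game from Lemma \ref{lem:chart}. By (\ref{eq:chart}), a coalition omitting $b$ has $o[T]=U$ as its only outcome set.
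\end{proof}

\begin{theorem}\label{thm:nofo}
If $\CC$ is not laminar, no first-order sentence defines representability among finite systems.
\end{theorem}

\begin{proof}
Let $n\ge8$ be even. Let $\Gamma$ be a graph with two vertices at each \emph{position} $i\in\mathbb Z_n$, whose edges form a perfect matching between positions $i$ and $i+1$, for each $i$. Thus $\Gamma$ is either two cycles of length $n$ or one cycle of length $2n$. Call $\{i,j\}$ a \emph{distant pair} if $i,j$ have opposite parity and $j\ne i\pm1$.

Let $U$ consist of the edges and the distant pairs, and let $h$ be the set of edges. For a vertex $v$, let $s_v$ consist of the edges at $v$ and the distant pairs containing its position. Put
\[
\PP=\{h\}\cup\{s_v\mid v\text{ at an even position}\},\qquad
\QQ=\{h\}\cup\{s_v\mid v\text{ at an odd position}\},
\]
and $E_\Gamma=E(\PP,\QQ,\{U\})$. If $\Gamma$ consists of two cycles, each of them gives an arena with union $U$, once $h$ is added on both sides. So $E_\Gamma$ is representable.

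Conversely, if $E_\Gamma$ is representable, some arena contains a set $s_v$. An arena using a vertex at position $i$ must use one at every position $j$ distant from $i$, in order to cover $\{i,j\}$ on both sides. Steps of $\pm3$ and $\pm5$ generate $\mathbb Z_n$, so it uses a vertex at every position. Vertices used at adjacent positions are joined by an edge, since their sets meet. Hence $\Gamma$ has a cycle of length $n$.

Consider the structure consisting of $\Gamma$, the cycle $\mathbb Z_n$, the position map and a parity predicate. The system $E_\Gamma$ is interpretable in it by first-order formulas independent of $n$ and $\Gamma$. For any radius $d$ and large $n$, the structures for the two kinds of graph have equally many elements with each isomorphism type of radius-$d$ neighborhood. By Hanf's locality theorem \cite[Ch.~4]{Libkin}, any given first-order sentence has the same truth value in both, for large $n$. The same then holds for the two systems.
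\end{proof}

\subsection{Acyclic families}

A \emph{$\beta$-cycle} in $\CC$ consists of coalitions $C_1,\dots,C_m\in\CC$, with $m\geq3$, and agents $a_1,\dots,a_m$, such that $a_i\in C_j$ exactly when $j\in\{i,i+1\}$, indices being taken modulo $m$. The family is \emph{$\beta$-acyclic} if it has no $\beta$-cycle. Examples are the laminar families, and any family of intervals in a linear ordering of the agents.

We use the following theorem of Brouwer and Kolen \cite{BK}; see also \cite{BB}. If $\CC$ is $\beta$-acyclic, the agents can be linearly ordered so that, for each $a$, the sets $C_{\ge a}=\{b\in C\mid b\ge a\}$ with $a\in C\in\CC$ form a chain under inclusion.

Fix such an order and put $\HH=\{C_{\ge a}\mid C\in\CC,\ a\in\A\}$. This family includes $\CC$. It is closed under removing least elements, and its members with a given least element form a chain. It is also closed under intersection: if $a=\min(B\cap C)$, then $B\cap C$ is the smaller of $B_{\ge a}$ and $C_{\ge a}$.

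\begin{theorem}\label{thm:acyclic}
Let $\CC$ be $\beta$-acyclic. There is a computable function $f$ such that a system over an $n$-element set is representable if and only if it is presented by a chart on $\HH$ with at most $f(n)$ points.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:chart}. For the other, take a representing game. All coalitions below range over $\HH$. For $D\ne\emptyset$, put
\[
D^-=D\setminus\{\min D\},\qquad \ch(D)=\{B\mid \min D\in B\subseteq D\}.
\]
For a profile $x$, define its \emph{color} at $C$ by
\[
c_C(x)=\Big(O_C(x),\ \big(N_D(x)\big)_{D^-=C}\Big),\qquad
N_D(x)=\big\{(c_B(y))_{B\in\ch(D)}\ \big|\ y\in X_\A,\ y|D^-=x|D^-\big\}.
\]
This is a recursion on $\min C$, with $\min\emptyset=\infty$, because $\min B=\min D<\min D^-$ for $B\in\ch(D)$. The color $c_C(x)$ depends only on $x|C$.

Let $\tp(x)=(c_C(x))_{C\in\HH}$, and let $T$ be the set of these tuples. Let $\sim_C$ be agreement at all $B\subseteq C$. Put $o(\tp(x))=g(x)$, which is well defined since $O_\A(x)=\{g(x)\}$. The $\sim_C$-class of $\tp(x)$ has image $O_C(x)$. Indeed, it contains $\tp(y)$ whenever $y|C=x|C$; and if it contains $\tp(y)$, then $g(y)\in O_C(y)=O_C(x)$.

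To check gluing at $D\neq\emptyset$, let $a=\min D$ and take coherent points $t_C$, for $C\subsetneq D$. Write $t_{D^-}=\tp(z)$. If no $C\subsetneq D$ contains $a$, this point works. Otherwise let $B$ be the largest $C\subsetneq D$ containing $a$, and write $t_B=\tp(x)$. Since $B^-\subseteq D^-$, coherence gives $c_{B^-}(x)=c_{B^-}(z)$, and hence $N_B(x)=N_B(z)$. So there is a profile $y$ with
\[
y|B^-=z|B^-\qquad\text{and}\qquad c_C(y)=c_C(x)\ \text{ for all }C\in\ch(B).
\]
Let $z^*$ be $z$ with the action of $a$ replaced by $y_a$. It agrees with $z$ on $D^-$ and with $y$ on $B$. Every $C\subsetneq D$ is either included in $D^-$ or belongs to $\ch(B)$. In the first case $c_C(z^*)=c_C(z)$, and in the second $c_C(z^*)=c_C(x)$. By coherence, $\tp(z^*)\sim_C t_C$ for all $C\subsetneq D$.

Finally, at most $k$ coalitions $D$ have a given $D^-$, and $|\ch(D)|\le k$. Put $m_0=1$ and $m_{i+1}=2^{n+km_i^k}$. By induction, $c_C$ takes at most $m_i$ values when $\min C$ is the $i$-th agent, and $c_\emptyset$ takes one value. So $f(n)=m_k^{|\HH|}$ will do.
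\end{proof}

\section{Inquisitive action logic with coalitions}

We now index the modalities of \cite{C26} by the members of a family $\CC$.

\medskip\noindent\textbf{Syntax.} Formulas are built from a countably infinite set of atoms by
\[
\phi::=p\mid\bot\mid\phi\land\phi\mid\phi\to\phi\mid\phi\sqcup\phi\mid\phi\To_C\phi\qquad(C\in\CC),
\]
where $\sqcup$ is inquisitive disjunction. We use the abbreviations $\neg\phi=\phi\to\bot$, $\top=\neg\bot$, $\phi\lor\psi=\neg(\neg\phi\land\neg\psi)$, ${?\phi}=\phi\sqcup\neg\phi$, and
\[
\ibox_C\phi=(\top\To_C\phi),\qquad \idia_C\phi=\neg(\phi\To_C\bot),\qquad \Box\phi=\ibox_\emptyset\phi.
\]
A formula is \emph{declarative} if $\sqcup$ occurs in it only within arguments of modalities. The letters $\alpha,\beta,\gamma,\delta,\theta,\nu$ now stand for declaratives.

\medskip\noindent\textbf{Semantics.} A \emph{neighborhood model} is a frame, with systems $(\Sigma_C(w))_{C\in\CC}$, together with a valuation $V$. Support at a \emph{state} $s\subseteq W$ is defined as follows:
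\begin{itemize}
\item $s\models p$ iff $s\subseteq V(p)$, and $s\models\bot$ iff $s=\emptyset$;
\item $s\models\phi\land\psi$ iff $s$ supports both formulas, and $s\models\phi\sqcup\psi$ iff it supports at least one;
\item $s\models\phi\to\psi$ iff every $t\subseteq s$ that supports $\phi$ supports $\psi$;
\item $s\models\phi\To_C\psi$ iff, for all $w\in s$, every $t\in\Sigma_C(w)$ that supports $\phi$ supports $\psi$.
\end{itemize}
A formula is \emph{true} at $w$ if $\{w\}$ supports it. A \emph{cg-model} is a concurrent game structure with a valuation, viewed as a neighborhood model. It is \emph{finite} if it has finitely many worlds and all its games are finite.

Unless stated otherwise, validity and entailment refer to support in cg-models, and a declarative is \emph{satisfiable} if it is true at a world of a cg-model. The resulting logic is $\inqal(\CC)$. In it, $\idia_C\alpha$ says that $C$ can force $\alpha$, and $\ibox_C{?\alpha}$ says that every joint action of $C$ settles whether $\alpha$.

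We use the following facts about neighborhood models from \cite{C25} and \cite[\S\S3,\,5]{C26}.
\begin{itemize}
\item Support is preserved under subsets. A state supports a declarative iff it is true at all its worlds, and truth obeys the classical truth tables. Consequently, $s\models\alpha\to\phi$ iff the set of $\alpha$-worlds in $s$ supports $\phi$, and every singleton supports $?\phi$.
\item Each $\phi$ is equivalent to $\bigsqcup\Res(\phi)$, for a computable, finite, non-empty set $\Res(\phi)$ of declaratives, its \emph{resolutions}. Their modal depth is at most that of $\phi$.
\item The formulas valid in all neighborhood models are the theorems of a calculus $\mathsf N$ with finitely many axiom schemata and two rules: modus ponens, and \emph{conditional necessitation}, from $\phi\to\psi$ to $\phi\To_C\psi$.
\end{itemize}
A formula is valid iff one of its resolutions is. For if each resolution is false at some world, these worlds form a refuting state in the disjoint union of their models.

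\begin{lemma}[Compactness]\label{lem:compact}
If $\Phi$ entails $\psi$, then so does a finite subset of $\Phi$. This holds both over cg-models and over neighborhood models.
\end{lemma}

\begin{proof}
Duplicating actions does not affect outcome sets. So we may assume that a single set $X$ of actions serves all agents at all worlds. A cg-model with a distinguished state is then just a two-sorted structure with a function $W\times X^k\to W$ and unary predicates for the atoms and the state. A set supports $\phi$ iff some resolution of $\phi$ is true throughout it. By induction on modal depth, truth of a declarative at a world is therefore first-order expressible, and so is support of a formula at the state. Apply first-order compactness. For neighborhood models, use a sort of non-empty neighborhoods instead of $X$.
\end{proof}

Together with the weak completeness theorem of \cite{C26}, this already shows that the calculus given there is strongly complete.

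\medskip\noindent\textbf{Traces.} Given declaratives $\beta_1,\dots,\beta_r$, the \emph{partition} they generate is the set $\Delta$ of all conjunctions $\pm\beta_1\land\dots\land\pm\beta_r$. Exactly one member of $\Delta$ is true at each world. Write $\Delta[s]$ for the set of members true somewhere in $s$. The \emph{trace} of a world $w$ is the system over $\Delta$ given by
\[
\Sigma^\Delta_C(w)=\{\Delta[s]\mid s\in\Sigma_C(w)\}.
\]
In a cg-model, every trace is representable: compose $g$ with the map to $\Delta$.

For $S\subseteq\Delta$, put $\hat S=\bigvee S$ and $\check S=\bigsqcup_{\delta\in S}\neg\delta$. Then $s\models\hat S$ iff $\Delta[s]\subseteq S$. For non-empty $S$, also $s\not\models\check S$ iff $S\subseteq\Delta[s]$. Hence
\begin{equation}\label{eq:trace}
S\in\Sigma^\Delta_C(w)\iff \hat S\To_C\check S\text{ is false at }w.
\end{equation}
So for every system $E$ over $\Delta$ there is a declarative $\chi_E$ that is true exactly at the worlds with trace $E$.

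Let $\alpha$ be a declarative of positive modal depth. Let $\Delta_\alpha$ be the partition generated by the resolutions of the arguments of its outermost modalities. The members of $\Delta_\alpha$ have smaller modal depth than $\alpha$, and whether $s$ supports one of those arguments can be read off $\Delta_\alpha[s]$. The truth value of $\alpha$ at a world of any neighborhood model is therefore a computable function of the values $v$ of its atoms there and of the trace $E$. We say that $(v,E)$ \emph{verifies} $\alpha$ when this function returns true.

\begin{lemma}[One-Step Lemma]\label{lem:onestep}
The declarative $\alpha$ is satisfiable iff it is verified by a pair $(v,E)$ such that $E$ is representable and every $\delta\in\Delta_\alpha$ occurring in a neighborhood of $E$ is satisfiable. If a finite game represents $E$ and these $\delta$ have finite cg-models, then so does $\alpha$.
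\end{lemma}

\begin{proof}
From left to right, take the atoms and the trace of a world satisfying $\alpha$. Conversely, take the disjoint union of cg-models containing a world $w_\delta$ satisfying each relevant $\delta$. Add a world with atoms $v$, at which a game representing $E$ is played, with each outcome $\delta$ replaced by $w_\delta$. This world has trace $E$.
\end{proof}

\section{Decidability and undecidability}

\begin{theorem}\label{thm:dichotomy}
For any family $\CC$, the following are equivalent:
\begin{enumerate}
\item $\CC$ is $\beta$-acyclic;
\item it is decidable whether a finite system for $\CC$ is representable;
\item every representable finite system for $\CC$ is represented by a finite game;
\item $\inqal(\CC)$ is decidable;
\item every formula not valid in $\inqal(\CC)$ is refuted in a finite cg-model.
\end{enumerate}
\end{theorem}

The negative half rests on tilings. A \emph{tile set} is a finite set $\TT$ with two binary relations, $\mathsf{Hor}$ and $\mathsf{Ver}$. A \emph{tiling} is a map $F:\mathbb N^2\to\TT$ such that $(F(i,j),F(i+1,j))\in\mathsf{Hor}$ and $(F(i,j),F(i,j+1))\in\mathsf{Ver}$ for all $i,j$. It is \emph{periodic} if it is periodic in both coordinates. Berger \cite{Berger} proved that the existence of a tiling is undecidable, and that some tile set has a tiling but no periodic one.

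\begin{lemma}[Tiling Lemma]\label{lem:tiling}
Suppose $\CC$ has a $\beta$-cycle. From a tile set $\TT$ one can compute a declarative $\theta_\TT$ of modal depth one that is satisfiable iff $\TT$ has a tiling, and has a finite cg-model iff $\TT$ has a periodic tiling.
\end{lemma}

\begin{proof}
Take a shortest $\beta$-cycle $C_1,\dots,C_m$, with agents $a_1,\dots,a_m$. We first show that every agent $b$ lies in all of the $C_j$, in exactly two consecutive ones, or in at most one. Suppose $b$ lies in at least two but not in all. Then there is a cyclic interval $i,\dots,j$ of at least three distinct indices in which only $C_i$ and $C_j$ contain $b$. The coalitions $C_i,\dots,C_j$ form a $\beta$-cycle with the agents $a_i,\dots,a_{j-1},b$. By minimality it has length $m$, so $b$ lies in exactly two consecutive coalitions.

Let $K$ be the set of agents in all the $C_j$. Let $V_i$ be the set of those in $C_i$ and $C_{i+1}$ only, and $P$ the set of those in $C_1$ only. Then $C_1$ is the disjoint union of $K$, $V_m$, $V_1$ and $P$.

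\emph{The formula.} We use the atoms in the following table, where $t\in\TT$ and $2\le j\le m$. Each atom has an \emph{owner}. The last row gives its intended meaning when each $a_i$ chooses a number $n_i$ and $F$ is a tiling.
\[
\begin{array}{c|cccccc}
\text{atom}&t&h_t&v_t&e_j&r&u\\
\text{owner}&C_1&C_2&C_m&C_j&C_m&C_2\\
\text{meaning}&F(n_m,n_1){=}t&F(n_2,n_1){=}t&F(n_m,n_{m-1}){=}t&n_{j-1}{=}n_j&n_m{=}n_{m-1}{+}1&n_1{=}n_2{+}1
\end{array}
\]
Let $e=e_3\land\dots\land e_{m-1}$, which is $\top$ when $m=3$. Put
\[
\epsilon_h=e\land e_m,\qquad\sigma_h=e\land r,\qquad\epsilon_v=e_2\land e,\qquad\sigma_v=u\land e.
\]
The formula $\theta_\TT$ is the conjunction of:
\begin{enumerate}
\item[(T1)] $\Box\bigvee\TT$, and $\ibox_C{?q}$ for each atom $q$ with owner $C$;
\item[(T2)] $\neg\idia_{C_1}\neg\epsilon_h$, \ $\neg\idia_{C_2}\neg\sigma_h$, \ $\neg\idia_{C_1}\neg\epsilon_v$ \ and \ $\neg\idia_{C_m}\neg\sigma_v$;
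\item[(T3)] $\Box(t\land\epsilon_h\to h_t)$ and $\Box(t\land\epsilon_v\to v_t)$, for $t\in\TT$;
\item[(T4)] $\Box\neg(h_t\land\sigma_h\land t')$ for $(t,t')\notin\mathsf{Hor}$, and $\Box\neg(v_t\land\sigma_v\land t')$ for $(t,t')\notin\mathsf{Ver}$.
\end{enumerate}

\emph{From a tiling to a model.} At the root, let each $a_i$ choose from $\mathbb N$, and give the other agents one action. Each profile leads to its own world, which leads only to itself and has the atoms specified by the table. Since $a_{j-1},a_j\in C_j$, (T1) holds. The formulas $\epsilon_h,\sigma_h,\epsilon_v,\sigma_v$ imply, respectively, $n_m=n_2$, $n_m=n_2+1$, $n_1=n_{m-1}$ and $n_1=n_{m-1}+1$. This gives (T3) and (T4). For (T2), in each case the $a_i$ outside the coalition can choose numbers that satisfy the required equations. If $F$ has period $N$ in both coordinates, use $\mathbb Z_N$ in place of $\mathbb N$ to get a finite model.

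\emph{From a model to a tiling.} Suppose $\theta_\TT$ is true at $w$, and consider the game at $w$. Say that a profile satisfies a declarative if its outcome does. By (T1), the value of an atom depends only on the joint action of its owner. Fix a profile $z$. For joint actions $x$ of $V_m$ and $y$ of $V_1$, let $z[x,y]$ be $z$ with these actions substituted. Choose a tile $f(x,y)$ that it satisfies.

We claim that for each $x$ there is $x^+$ with $(f(x,y),f(x^+,y))\in\mathsf{Hor}$ for all $y$. By (T2), some profile $\rho$ agrees with $z[x,z|V_1]$ on $C_1$ and satisfies $\epsilon_h$. Again by (T2), some $\rho'$ agrees with $\rho$ on $C_2$ and satisfies $\sigma_h$. Put $x^+=\rho'|V_m$.

Given $y$, write $t=f(x,y)$ and $t'=f(x^+,y)$. The values of $\epsilon_h$ and $\sigma_h$ depend only on the actions of $C_3\cup\dots\cup C_m$, which is disjoint from $V_1\cup P$. Let $\pi$ be $\rho$ with $V_1$ playing $y$. It satisfies $\epsilon_h$, and it agrees with $z[x,y]$ on $C_1$. So it satisfies $t$, and by (T3) also $h_t$. Let $\pi'$ be $\rho'$ with $V_1$ playing $y$ and $P$ playing as in $z$. It satisfies $\sigma_h$. It agrees with $\pi$ on $C_2$, so it satisfies $h_t$. Since $\rho'|K=\rho|K=z|K$, it agrees with $z[x^+,y]$ on $C_1$, so it satisfies $t'$. By (T4), $(t,t')\in\mathsf{Hor}$.

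The same argument with the cycle reversed gives, for each $y$, a $y^+$ with $(f(x,y),f(x,y^+))\in\mathsf{Ver}$ for all $x$. Starting anywhere, put $x_{i+1}=x_i^+$ and $y_{j+1}=y_j^+$. Then $F(i,j)=f(x_i,y_j)$ is a tiling. If the game is finite, start on cycles of the maps $x\mapsto x^+$ and $y\mapsto y^+$ to make it periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
By Theorem \ref{thm:acyclic} and Lemma \ref{lem:chart}, 1 implies 2 and 3. For each declarative there are finitely many pairs $(v,E)$ to consider in Lemma \ref{lem:onestep}. By induction on modal depth, 2 thus makes satisfiability of declaratives decidable, and 3 gives every satisfiable declarative a finite cg-model. Passing to resolutions, 2 implies 4, and 3 implies 5. If $\CC$ has a $\beta$-cycle, Lemma \ref{lem:tiling} and Berger's results refute both 4 and 5.
\end{proof}

\begin{corollary}\label{cor:three}
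For the family of all coalitions, the statements of Theorem \ref{thm:dichotomy} hold iff there are at most two agents.
\end{corollary}

\begin{proof}
A $\beta$-cycle needs three agents, and the three pairs from any three agents form one.
\end{proof}

With three or more agents, therefore, no effectively checkable conditions characterize the actual effectivity functions of all coalitions, even on finite sets of worlds. Moreover, some of these functions arise only from games with infinitely many actions.

\section{Axiomatization}

For a calculus extending $\mathsf N$, write $\Phi\vdash\psi$ if $\bigwedge\Phi_0\to\psi$ is derivable for some finite $\Phi_0\subseteq\Phi$. The calculus is \emph{strongly complete} if every entailment is of this form. A declarative is \emph{consistent} if its negation is not derivable.

\begin{lemma}\label{lem:criterion}
Consider a calculus extending $\mathsf N$. Suppose that every consistent declarative $\alpha$ of positive modal depth is true at a world of a neighborhood model which makes all declarative theorems true and whose trace over $\Delta_\alpha$ is representable. Then the calculus is strongly complete.
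\end{lemma}

\begin{proof}
We show by induction on modal depth that every consistent $\alpha$ is satisfiable. At depth zero this is classical propositional logic. Otherwise take a world as in the hypothesis. Each $\delta$ occurring in its trace is consistent. For if $\neg\delta$ were derivable, conditional necessitation would make each $\ibox_C\neg\delta$ a theorem. So each such $\delta$ is satisfiable, and Lemma \ref{lem:onestep} applies.

It follows that all valid declaratives are derivable. A valid formula has a valid resolution, so it is derivable too. Lemma \ref{lem:compact} gives strong completeness.
\end{proof}

\subsection{Finite axiomatizations}

A \emph{schema} is a formula built from letters ranging over formulas and letters ranging over declaratives. Let $\mathsf L$ extend $\mathsf N$ by the following schemata. Here $C\subseteq D$, the coalitions $C_1,\dots,C_m\subseteq D$ are non-empty and pairwise disjoint, and $m\ge0$.
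\begin{itemize}
\item $\idia_\emptyset\phi\to\Box\phi$ \quad and \quad $\ibox_\A{?\alpha}$\hfill(Extremes)
\item $\ibox_C\phi\to\ibox_D\phi$\hfill(Coarsening)
\item $(\phi\To_D\alpha)\to(\phi\To_C\alpha)$\hfill(Refinement)
\item $\idia_{C_1}\phi_1\land\dots\land\idia_{C_m}\phi_m\to\idia_D(\phi_1\land\dots\land\phi_m)$\hfill(Independence)
\end{itemize}
These are valid for every family. This follows from conditions (a)--(d), which hold in every game, and the preservation of support under subsets.

\begin{theorem}\label{thm:finite}
If $\CC$ is laminar, $\mathsf L$ is sound and strongly complete for $\inqal(\CC)$. Otherwise, no extension of $\mathsf N$ by finitely many schemata has exactly the valid formulas as its theorems.
\end{theorem}

\begin{proof}
Let $\CC$ be laminar and $\alpha$ consistent. By completeness of $\mathsf N$ and Lemma \ref{lem:compact}, there is a world $w$ of a neighborhood model at which $\alpha$ and all declarative theorems are true. Put $\Delta=\Delta_\alpha$. By Lemma \ref{lem:criterion} and Theorem \ref{thm:laminar}, it suffices to check (a)--(d) for the trace $(\Sigma^\Delta_C)$ of $w$.

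(a) Independence with $m=0$ gives $\Sigma^\Delta_\emptyset\ne\emptyset$. If $S$ belongs to it, then $\idia_\emptyset\hat S$ is true, so $\Box\hat S$ is true, and all its members are included in $S$. Hence it has one member. The axioms $\ibox_\A{?\delta}$ make the members of $\Sigma^\Delta_\A$ singletons.

(b) Apply Coarsening to $\phi=\bigsqcup\{\hat S\mid S\in\Sigma^\Delta_C\}$.

(c) Given $S\in\Sigma^\Delta_C$, let $R$ be the union of the members of $\Sigma^\Delta_D$ included in $S$. Then $\hat S\To_D\hat R$ is true. By Refinement so is $\hat S\To_C\hat R$, which gives $S\subseteq R$.

(d) Given $S_i\in\Sigma^\Delta_{C_i}$, apply Independence to $\phi_i=\hat S_i$.

\medskip
Now suppose $\CC$ is not laminar, and take finitely many valid schemata, each with fewer than $n/2$ occurrences of modalities. We find a valid formula that they do not yield. Using intervals of integers, let $U=[0,2n]$ and
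\[
\RR=\{[0,2i]\mid1\le i\le n\},\quad \PP=\RR\cup\{\{0\}\},\quad \QQ=\{[0,2i-1],\,[1,2i]\mid1\le i\le n\}.
\]
Put $E=E(\PP,\QQ,\RR)$ and $E_j=E(\PP,\QQ\cup\{[0,2j]\},\RR)$, for $1\le j\le n$.

An arena for $E$ with $\{0\}$ on the left could have only sets $[0,2i-1]$ on the right. Its two unions would then have maxima of different parity. So $E$ is not representable, by Lemma \ref{lem:arena}(i). But each $E_j$ is representable by Lemma \ref{lem:arena}(ii), using the arenas
\[
\big(\{[0,2i]\},\ \{[0,2i-1],[1,2i]\}\big)\quad(1\le i\le n)\qquad\text{and}\qquad\big(\{\{0\},[0,2j]\},\ \{[0,2j]\}\big).
\]

Let $M$ have worlds $U\cup\{w\}$. The system at $w$ is $E$, and each $u\in U$ has $\{u\}$ as its only neighborhood for every coalition. For each world $v$, let an atom $q_v$ be true exactly at $v$. Define $M_j$ in the same way from $E_j$. Then $M_j$ is induced by a cg-model.

We claim that every instance of our schemata is supported by all states of $M$. Using the atoms $q_v$, every formula is equivalent in $M$ to a modality-free formula, and every declarative to a modality-free declarative. So we may assume that the formulas substituted for the letters are modality-free. The modalities in the instance then have fewer than $n$ arguments in total. Along the chain $[0,1]\subset[0,2]\subset\dots\subset[0,2n]$, support for each argument changes at most once. Hence, for some $j$, the states $[0,2j-1]$ and $[0,2j]$ support the same arguments in $M$. Now $M_j$ differs from $M$ only by adding $[0,2j]$ to sets of neighborhoods that already contain $[0,2j-1]$. By induction, each subformula of the instance is supported by the same states in both models. Since the instance is valid, the claim follows.

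The axioms of $\mathsf N$ are also supported throughout $M$, and both rules preserve this property. So all theorems are true at $w$. Over the partition generated by the $q_u$, the trace $E'$ of $w$ is a copy of $E$. Thus $\neg\chi_{E'}$ is valid but false at $w$.
\end{proof}

\subsection{A calculus for all coalitions}

Let $\CC$ now contain all coalitions. We get around Theorem \ref{thm:finite} by allowing derivations to introduce names for actions. Define
\[
\name_a(\nu,\mu)=\idia_{\{a\}}\nu\ \land\ \ibox_{\{a\}}{?\nu}\ \land\ \ibox_{\A\setminus\{a\}}(\nu\to{?\mu}).
\]
The first two conjuncts say that $\nu$ is true at an outcome exactly when the action of $a$ lies in a certain non-empty set $Y_a$. The third says that, once the other agents have acted, the choice within $Y_a$ makes no difference to the question $?\mu$.

Write $\nu_C$ for $\bigwedge_{a\in C}\nu_a$. The calculus $\mathsf L^+$ extends $\mathsf L$ by the axioms
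\[
\bigwedge_{a\in C}\name_a(\nu_a,\beta)\land\idia_C(\nu_C\land\beta)\ \to\ \Box(\nu_C\to\beta)\tag{Uniformity}
\]
and by the rule
\[
\frac{\theta\land\bigwedge_{a\in C}\name_a(p_a,\mu)\land\Box(p_C\to\phi)\ \to\ \Box(p_C\to\psi)}{\theta\to(\phi\To_C\psi)}\tag{Naming}
\]
where the $p_a$ are distinct atoms that do not occur in $\theta,\mu,\phi,\psi$.

\begin{theorem}\label{thm:full}
For any number of agents, $\mathsf L^+$ is sound and strongly complete for the logic of all coalitions.
\end{theorem}

\begin{proof}
\emph{Soundness of Uniformity.} Suppose the antecedent is true, and let $x\in X_C$ force $\nu_C\land\beta$. Then $x_a\in Y_a$ for all $a\in C$. Let $y$ be a profile whose outcome satisfies $\nu_C$, so that $y_a\in Y_a$ for all $a\in C$. The profile that follows $x$ on $C$ and $y$ elsewhere has an outcome satisfying $\beta$. Change it into $y$ one agent at a time. Each step stays within $Y_a$, and so preserves $\beta$.

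\emph{Soundness of Naming.} Suppose that $\theta$ is true at $w$, and that in the game at $w$ the set $O_C(x)$ supports $\phi$ but not $\psi$. Add a new world $u_y$ for each profile $y$ at $w$, with the same atoms and the same game as $g(y)$. Add a world $w'$ with the same atoms and actions as $w$, at which $y$ leads to $u_y$. Consider the map that sends each new world to its original and fixes the old worlds. It maps the neighborhoods of any world onto those of its image. By induction on formulas, a state supports a formula iff its image does.

Now reinterpret each $p_a$ as true exactly at the $u_y$ with $y_a=x_a$. This does not affect $\theta,\mu,\phi,\psi$. At $w'$, each joint action of $\A\setminus\{a\}$ leaves exactly one outcome satisfying $p_a$, so $\name_a(p_a,\mu)$ is true. The outcomes satisfying $p_C$ are exactly those left open by $x$. Hence the premise of the rule is false at $w'$.

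\medskip
\emph{Completeness.} We verify the hypothesis of Lemma \ref{lem:criterion}. Let $\alpha$ be consistent, $\Delta=\Delta_\alpha$ and $\mu=\bigwedge_{\delta\in\Delta}{?\delta}$. A state $s$ supports $?\mu$ iff $|\Delta[s]|\le1$. So $\name_a(\nu,\mu)$ entails $\name_a(\nu,\hat S)$ in neighborhood models, for each $S\subseteq\Delta$.

Enumerate the declaratives. Starting from $\alpha$, add each one in turn if this is consistent, and otherwise add its negation. Whenever $\neg(\phi\To_C\psi)$ is added in the second way, choose fresh atoms $p_a$ and also add
\[
\bigwedge_{a\in C}\name_a(p_a,\mu)\land\Box(p_C\to\phi)\land\neg\Box(p_C\to\psi).
\]
This preserves consistency by Naming, applied with $\theta$ the conjunction of the formulas added so far. The resulting maximal consistent set contains all declarative theorems. By completeness of $\mathsf N$ and Lemma \ref{lem:compact}, it is true at a world $w$ of a neighborhood model. We show that the trace of $w$ is representable.

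By Independence there is some $O\in\Sigma_\emptyset(w)$. By Extremes, $\Box\phi$ is true at $w$ iff $O\models\phi$. Let $X_a$ be the set of atoms $p$ such that $\name_a(p,\mu)$ is true at $w$. For $x\in X_C$, put $\bar x=\bigwedge_{a\in C}x_a$. Let $O[x]$ be the set of worlds in $O$ satisfying $\bar x$, and let $S(x)=\Delta[O[x]]$. By construction:
\begin{quote}
$(*)$ If $\phi\To_C\psi$ is false at $w$, then for some $x\in X_C$ the state $O[x]$ supports $\phi$ but not $\psi$.
\end{quote}
Applying $(*)$ to $\top\To_\A\bot$ shows that each $X_a$ is non-empty.

\emph{Claim 1: $\Sigma^\Delta_C(w)=\{S(x)\mid x\in X_C\}$.} The inclusion $\subseteq$ follows from (\ref{eq:trace}) and $(*)$. Conversely, let $x\in X_C$. By Independence, some $s\in\Sigma_C(w)$ supports $\bar x$. Put $R=\Delta[s]$. Since $\Box(\bar x\to\widehat{S(x)})$ is true, Coarsening gives $R\subseteq S(x)$. Since $\idia_C(\bar x\land\hat R)$ is true, Uniformity gives $\Box(\bar x\to\hat R)$, that is, $S(x)\subseteq R$.

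By Claim 1 and the axioms $\ibox_\A{?\delta}$, for each profile $y\in X_\A$ the set $S(y)$ is a singleton. Call its element $g(y)$. This defines a game over $\Delta$.

\emph{Claim 2: in this game, $O_C(x)=S(x)$ for all $x\in X_C$.} If $y$ extends $x$, then $O[y]\subseteq O[x]$, which gives $\subseteq$. Conversely, let $\delta\in S(x)$. Then $\top\To_\emptyset\neg(\bar x\land\delta)$ is false at $w$. By Refinement, so is $\top\To_\A\neg(\bar x\land\delta)$. By $(*)$, there are $z\in X_\A$ and a world in $O$ satisfying $\bar z\land\bar x\land\delta$. Let $y$ follow $x$ on $C$ and $z$ elsewhere. That world lies in $O[y]$, so $g(y)=\delta$.

By the two claims, the game represents the trace of $w$.
\end{proof}

The theorem also gives a criterion for finite systems over any family. Identify the outcomes of $E$ with members of a partition generated by atoms. By the construction in Lemma \ref{lem:onestep}, $E$ is representable iff $\chi_E$ is satisfiable. Hence $E$ is representable iff $\mathsf L^+$ does not derive $\neg\chi_E$.

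\section{Consequences for Socially Friendly Coalition Logic}

The logic \sfcl\ adds to classical propositional logic the formulas $[C](\sigma;\pi_1,\dots,\pi_n)$. Such a formula is true at $w$ if some $s\in\Sigma_C(w)$ has $\sigma$ true throughout and each $\pi_i$ true somewhere. As observed in \cite[\S6]{C26}, there are computable, truth-preserving translations between \sfcl\ and the declaratives, given by
\begin{align*}
[C](\sigma;\pi_1,\dots,\pi_n)&\ \equiv\ \neg(\sigma\To_C\neg\pi_1\sqcup\dots\sqcup\neg\pi_n),\\
\phi\To_C\psi&\ \equiv\ \bigwedge_{\beta\in\Res(\phi)}\neg[C](\beta;\neg\gamma_1,\dots,\neg\gamma_m),
\end{align*}
where $\Res(\psi)=\{\gamma_1,\dots,\gamma_m\}$. They introduce no new coalitions, so our results transfer.

\begin{corollary}
The fragment of \sfcl\ with coalitions in $\CC$ is decidable iff $\CC$ is $\beta$-acyclic, and the same holds for the finite model property. For any number of agents, a formula of \sfcl\ is valid iff its translation is derivable in $\mathsf L^+$.
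\end{corollary}

In particular, the decidability of \sfcl\ claimed in \cite{GE} fails for three or more agents. Restricting the semantics to finite models does not restore it: Lemma \ref{lem:tiling} covers that case too, and the existence of a periodic tiling is undecidable \cite{GK}.

\section{Conclusions and future work}

The way in which coalitions overlap determines how much of the theory of individual agents survives. First-order representation theorems and finite axiomatizations extend exactly to laminar families. Decidability and the finite model property extend exactly to $\beta$-acyclic families. Strong completeness holds for all coalitions, once actions can be named.

We have not determined the complexity of the decidable cases. The bound in Theorem \ref{thm:acyclic} is a tower of exponentials whose height grows with the number of agents, and we do not know whether this is necessary. It would also be interesting to know whether the boundary of decidability stays in place when temporal operators are added.

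\end{document}
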